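\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The shifted cubic moment of Hardy's function]
{The true order of the cubic moment of Hardy's function for almost all shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivi\'c conjectured that $\int_0^T Z(t)^2Z(t+U)\,dt\ll T^{3/4+\varepsilon}$ for
$0<U\leq T^{1/2-\varepsilon}$. For almost all shifts in this range we prove an
asymptotic formula, with an explicit main term of order $T^{3/4}\log T$ and a power
saving. Hence the conjecture is true, and best possible, for almost all shifts.
We also show that every interval of a certain absolute length contains fixed
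shifts for which no exponent below $3/4$ is admissible.
\end{abstract}
\maketitle

\section{\bf{Introduction}}

Write the functional equation of the Riemann zeta-function as
$\zeta(s)=\chi(s)\zeta(1-s)$. Hardy's function
$$
Z(t)=\chi(\tfrac12+it)^{-1/2}\zeta(\tfrac12+it)
$$
is real for real $t$. Its even moments are those of $|\zeta(\frac12+it)|$, while its odd
moments measure the balance between its positive and negative values.
The first moment is well understood: Korolev \cite{Ko} and Jutila \cite{Ju2} proved
that $\int_0^TZ(t)dt$ is $O(T^{1/4})$ and $\Omega_{\pm}(T^{1/4})$.

Much less is known in the cubic case. Ivi\'c \cite[Problem 2]{Iv2} asked whether
\begin{equation}\label{ivic}
\int_0^TZ(t)^3dt\ll T^c
\end{equation}
holds for some $c<1$, whether $c=3/4+\varepsilon$ is admissible, and whether $c<3/4$
is impossible. J\"a\"asaari \cite{Ja} recently answered the first question with
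$c=1-1/800$, and reported that his method can be optimized to give $c=15/16$.
In \cite{Iv1} Ivi\'c expressed the shifted moment
\begin{equation}\label{I-def}
I(T,U)=\int_0^TZ(t)^2Z(t+U)\,dt,
\end{equation}
taken over a dyadic interval, as an exponential sum. He conjectured
\cite[Remark 5]{Iv1} that
\begin{equation}\label{conj}
I(T,U)\ll T^{3/4+\varepsilon}\qquad(0<U\leq T^{1/2-\varepsilon}).
\end{equation}
His evidence for the exponent $3/4$ was a mean value estimate for
$\sum d_3(n)\exp(i\alpha n^{2/3})$ with respect to $\alpha$, whereas the cubic moment
corresponds to the single value $\alpha=3\pi$.

The exponent $3/4$ is known to occur in a simpler situation. Cao, Tanigawa and Zhai
\cite[Theorem 1]{CTZ} obtained an asymptotic formula for
$\int_0^TZ(t)\zeta(\frac12+it)dt$ whose main term has order $T^{3/4}\log T$.
For \eqref{I-def} we know of no earlier asymptotic formula, and of no lower bound by a
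power of $T$.

Our aim is to find the true order of \eqref{I-def} for almost all $U$ in the range of
\eqref{conj}, and to give a lower bound for fixed shifts. The precise statements
follow in Section \ref{sec-2}.

\section{\bf{Statement of results}}\label{sec-2}

Let $\gamma$ be Euler's constant. Put
\begin{equation}\label{D-def}
D(s,U)=\frac{\zeta(1+s+iU)\zeta(1+s-iU)}{\zeta(2+2s)}\cdot
\frac{2^{-s}\cos(U\log2+\frac{\pi}{8})-2^{-1-2s}\cos\frac{\pi}{8}}{1-2^{-2-2s}}
\end{equation}
and
\begin{equation}\label{M-def}
M(T,U)=\frac{4\sqrt2\,\pi}{3}\Bigl(\frac{T}{2\pi}\Bigr)^{3/4}
\Bigl\{\Bigl(\log\frac{T}{2\pi}+2\gamma-\frac43\Bigr)D(0,U)
+\frac{\partial D}{\partial s}(0,U)\Bigr\}.
\end{equation}

\begin{thm}\label{thm-1}
{\rm (Almost all shifts)}
There is an absolute constant $b>0$ such that, for every $\varepsilon>0$ and
$T^{1/3+\varepsilon}\leq V\leq T^{1/2-\varepsilon}$,
$$
\frac1V\int_{1\leq|U|\leq V}|I(T,U)-M(T,U)|^2dU\ll_{\varepsilon}T^{3/2-b\varepsilon}.
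$$
\end{thm}

\begin{cor}\label{cor}
Let $V$ be as above. For all $U\in[-V,V]$ outside a set of measure
$O(VT^{-b\varepsilon/3})$, we have
\begin{align*}
I(T,U)&=\frac{32\sqrt2}{3\pi}|\zeta(1+iU)|^2\Bigl(\frac{T}{2\pi}\Bigr)^{3/4}\log T\\
&\quad\times\Bigl\{\cos\Bigl(U\log2+\frac{\pi}{8}\Bigr)-\frac12\cos\frac{\pi}{8}
+O\Bigl(\frac{1}{\log\log T}\Bigr)\Bigr\}.
\end{align*}
In particular, $T^{3/4}/\log T\ll|I(T,U)|\ll T^{3/4}\log^3T$ outside a set of measure
$o(V)$.
\end{cor}

Theorem \ref{thm-1} is proved in Sections \ref{sec-3} to \ref{sec-7}, and the corollary in
Section \ref{sec-9}. We regard $Z(t)$ and $Z(t)^2$ as Mellin transforms of
$\sum\exp(-\pi im^2y^2)$ and $\sum d(n)\cos(2\pi ny)$. The Farey dissection, and the
transformation of the second series near a fraction, are taken from Jutila's method
\cite{Ju1}. We transform the first series near the same fraction. The two new phases are
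then nearly proportional, so each term of the theta series interacts with very few terms
of the divisor series. Counting these terms gives the size $T^{3/4}$. Weyl's inequality
along short lattice vectors saves a further power of $T$.

Theorem \ref{thm-1} says nothing about a shift which stays fixed as $T\to\infty$.
Such shifts are the subject of the second theorem, proved in Section \ref{sec-8}.

\begin{thm}\label{thm-2}
{\rm (Fixed shifts)}
There is an absolute constant $A$ such that every real interval of length $A$ contains
a set of positive measure of numbers $U$ for which the estimate $I(T,U)\ll_UT^c$ is false
for every $c<3/4$.
\end{thm}

\begin{rmk}
Neither theorem applies to a prescribed shift. We do not prove \eqref{conj} for every
$U$, and the last two questions on \eqref{ivic}, which concern $U=0$, remain open.
\end{rmk}

Below, $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to the nearest integer.
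The letter $\eta$ denotes an arbitrarily small positive number, not always the same.
A quantity is \emph{negligible} if it is $O(T^{-N})$ for every $N$.
Fractions $a/c$ are positive and in lowest terms, and we always write $q=ac$.

\section{\bf{Twisted first moments}}\label{sec-3}

The first lemma is of a standard type; compare \cite[Section 3]{CTZ}.
Let $d_1(n)=1$, and let $d_2(n)=d(n)$ be the divisor function.

\begin{lem}\label{lem-saddle}
Let $j\in\{1,2\}$, $T/2\leq T_1<T_2\leq3T$ and $T^{-1}\leq r\leq T$. Then
\begin{align*}
\int_{T_1}^{T_2}Z(t)\zeta(\tfrac12+it)^{j-1}r^{-it}dt
&=2\sqrt2\,\pi e^{\pi i/8}r\sum_{T_1\leq2\pi n^2r^2\leq T_2}
d_j(n)n^{1/2}e(-\tfrac12n^2r^2)\\
&\quad+O\bigl(T^{j/4+\eta}(r^{1/2}+r^{-1/2})\bigr).
\end{align*}
\end{lem}

\begin{proof}
Move the integral of $\chi(s)^{-1/2}\zeta(s)^jr^{1/2-s}$ to $\Re s=\sigma=1+\eta$.
By the convexity bound, the horizontal segments are absorbed in the error term.
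Put $\theta(t)=\frac t2\log\frac{t}{2\pi}-\frac t2-\frac{\pi}{8}$. By Stirling's formula
we are left, up to an admissible error, with
$$
\sum_{n\geq1}\frac{d_j(n)}{n^{1/2}}\int_{T_1}^{T_2}
\Bigl(\frac{t}{2\pi n^2r^2}\Bigr)^{\sigma/2-1/4}e^{i\theta(t)-it\log nr}dt.
$$
Apply the saddle point lemma \cite[p.~71]{KV}, in the form \cite[Lemma 1]{CTZ}.
The saddle points $t=2\pi n^2r^2$ in $[T_1,T_2]$ give the main term. The error for the
$n$th term is
$$
\ll\frac{d_j(n)}{n^{\sigma}}\,T^{1/4+\eta}r^{-1/2}
\Bigl\{1+\sum_{k=1,2}\min\Bigl(T^{1/2},
\Bigl|\log\frac{T_k}{2\pi n^2r^2}\Bigr|^{-1}\Bigr)\Bigr\},
$$
and the sum of these errors is $O(T^{1/4+\eta}(r^{1/2}+r^{-1/2}))$.
\end{proof}

For a fraction $a/c$, let $a^2\nu\equiv1\pmod{c^2}$ and put
$$
g(\ell)=\frac{1}{2c}\sum_{m\bmod 2c^2}e\Bigl(\frac{\ell m-a^2m^2}{2c^2}\Bigr).
$$
This function is even. Squaring out, and substituting $m+2k\nu$ for $m$, we find
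respectively that
\begin{equation}\label{g-prop}
|g(\ell)|\leq1,\qquad
g(\ell+4k)=g(\ell)\,e\Bigl(\frac{2\nu k^2+\nu\ell k}{c^2}\Bigr).
\end{equation}
By Gauss's evaluation, $\omega(a,c)=e^{\pi i/8}g(0)$ equals $e^{\pi i/8}$ if $a$ is even,
$e^{-\pi i/8}$ if $c$ is even, and $0$ otherwise. Completion of the sum gives
\begin{equation}\label{incomplete}
\sum_{n\leq x}e\Bigl(-\frac{a^2n^2}{2c^2}\Bigr)=\frac{g(0)}{c}x+O(c\log2c).
\end{equation}
Hence, for $q\leq T$, Lemma \ref{lem-saddle} and partial summation yield
\begin{equation}\label{twisted}
\int_{T_1}^{T_2}Z(t)\Bigl(\frac ac\Bigr)^{-it}dt
=\frac{\omega(a,c)}{\sqrt{2q}}\int_{T_1}^{T_2}\Bigl(\frac{t}{2\pi}\Bigr)^{-1/4}dt
+O(T^{1/4+\eta}q^{1/2}).
\end{equation}

\section{\bf{Separating the main term}}\label{sec-4}

In Sections \ref{sec-4} to \ref{sec-7} we fix $0<\varepsilon\leq1/12$ and let
$$
X=T^{1/2},\qquad T^{1/3+\varepsilon}\leq Q\leq X,\qquad
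\rho=T^{-\varepsilon/300},\qquad\kappa=c_0\varepsilon,
$$
where $c_0>0$ is a sufficiently small absolute constant. Write $R(t)=Z(t)^2$ and
$$
\mathcal N(f)=\frac1Q\int_{1\leq|U|\leq Q}|f(U)|^2dU.
$$
Theorem \ref{thm-1} will follow from its dyadic form.

\begin{prop}\label{prop}
We have
$$
\mathcal N\Bigl(\int_T^{2T}R(t)Z(t+U)dt-M(2T,U)+M(T,U)\Bigr)\ll T^{3/2-\kappa+\eta}.
$$
\end{prop}

The next lemma allows us to smooth the ends of the interval.

\begin{lem}\label{lem-short}
Let $|w|\leq1$, with $w$ supported in a subinterval of $[T,2T]$ of length
$H\geq T^{2/3}$. Let $\mathcal I\subset[-T/2,T/2]$ be an interval of length $O(X)$. Then
$$
\int_{\mathcal I}\Bigl|\int R(t)Z(t+U)w(t)dt\Bigr|^2dU\ll T^{1+\eta}H.
$$
\end{lem}

\begin{proof}
Iwaniec \cite{Iw} proved that $\int_T^{T+H}Z(t)^4dt\ll HT^{\eta}$ for
$T^{2/3}\leq H\leq T$. Thus $\int|Rw|^2\ll HT^{\eta}$. The Riemann--Siegel formula gives
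$Z=2\Re Z_1+O(T^{-1/4})$, where
$Z_1(t)=e^{i\theta(t)}\sum_{m\leq\sqrt{t/2\pi}}m^{-1/2-it}$, and its error term
contributes $O(H^2T^{\eta})$.

We may assume that $|\mathcal I|/X$ is a small constant. For $U,U'\in\mathcal I$, the
derivative of $\theta(t+U)-\theta(t+U')$ is monotonic and of order $|U-U'|/T$. It is
at most $\frac12|\log(m/m')|$ in absolute value for distinct $m,m'\ll X$. The first
derivative test therefore gives
$$
\int_T^{2T}Z_1(t+U)\overline{Z_1(t+U')}\,dt\ll\frac{T\log T}{1+|U-U'|}+X\log T.
$$
By Schur's test, the operator from $L^2[T,2T]$ to $L^2(\mathcal I)$ with kernel
$Z_1(t+U)$ has squared norm $O(T\log^2T)$. We apply it to $Rw$.
\end{proof}

Put $Y_0=T^{\kappa}X/Q$, so that $T^{\kappa}\leq Y_0\leq T^{1/6}$. Decompose the
characteristic function of $[T,2T]$ dyadically towards the endpoints. One part is
supported within $O(T/Y_0)$ of the endpoints, and by Lemma \ref{lem-short} it contributes
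$O(T^{3/2-\kappa+\eta})$ to $\mathcal N$. The rest is a sum of $O(\log T)$ smooth
functions $w$, each supported in an interval of length $O(T/Y)$, with
$$
w^{(j)}\ll_j(Y/T)^j,\qquad1\leq Y\leq Y_0.
$$
We fix such a $w$.

For $\phi\in C_c^{\infty}(\mathbb R)$ and $f$ of polynomial growth, put
$$
f_{\phi}(t)=\frac{1}{2\pi}\int f(t-x)\int\phi(u)e^{iux}du\,dx.
$$
This operation multiplies $e^{iut}$ by $\phi(u)$. Let $u_0=\frac13\log T$, and let
$\mathcal F$ be the set of fractions with $q\leq2Q$ and $|\log(a/c)|\leq u_0+1$.
Two distinct fractions satisfy
\begin{equation}\label{spacing}
|\log(a/c)-\log(a'/c')|\gg(qq')^{-1/2}.
\end{equation}
By Dirichlet's theorem, applied to $e^u$ with $c\leq(Qe^{-u})^{1/2}$, every
$u\in[0,u_0]$ lies within $O((qQ)^{-1/2})$ of $\log(a/c)$ for some $a/c\in\mathcal F$
with $a\geq c$.

We choose a smooth partition of unity on $[-2\log T,2\log T]$ which is symmetric under
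$u\mapsto-u$ and has bounded overlap. Each member $\phi$ has a scale
$\lambda=\lambda_{\phi}$: it is supported in an interval of length $\asymp\lambda$, and
$\phi^{(j)}\ll\lambda^{-j}$. There are three kinds of members.
\begin{enumerate}
\item[(i)] For each $a/c\in\mathcal F$ there is one \emph{central} member. It has
$\lambda=T^{-4/5}$, and equals $1$ within $\lambda$ of $\log(a/c)$.
\item[(ii)] A \emph{low} member is attached to some $a/c\in\mathcal F$ and some $\delta$.
We have $|u-\log(a/c)|\asymp\delta$ within $2\lambda$ of its support, and
\begin{equation}\label{low}
T^{-4/5}\ll\delta\ll(qQ)^{-1/2},\qquad\lambda\asymp\min\bigl(\delta,(QY)^{-1}\bigr).
\end{equation}
\item[(iii)] A \emph{high} member is supported in $|u|\geq u_0$ and has
$\lambda=T^{-\kappa}/X$.
\end{enumerate}
To construct the partition, take a Whitney decomposition around the points $\log(a/c)$,
with lengths capped at a small multiple of $(QY)^{-1}$. Attach a piece within $1/Q$ of
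these points to the nearest one. Attach any other piece meeting $[-u_0,u_0]$ to a
fraction given by Dirichlet's theorem. Subdivide the remaining pieces.

Put
$$
J_{\phi}(U)=\int Z(t+U)\overline{R_{\phi}(t)}w(t)dt,\qquad
J_{\phi}^*=\max_{|U|\leq QT^{\eta}}|J_{\phi}(U)|.
$$
Reflecting $\phi$ conjugates $J_{\phi}$, so among the low and high members we need only
consider those supported in $u>0$. Let $\phi^*$ be a bump function of scale $\lambda$
which equals $1$ within $\lambda$ of the support of $\phi$, and vanishes beyond distance
$2\lambda$. Since $Y/T\leq T^{-5/6}$ and $\lambda\gg T^{-4/5}$, the Fourier transform
of $wR_{\phi}$ and its derivatives are negligible where $\phi^*\neq1$. Hence we may
replace $Z$ by $Z_{\phi^*}$ in $J_{\phi}$. After this replacement, the frequencies of
$J_{\phi}$ lie in the support of $\phi^*$.

Let $\mathcal P$ be a family of members, and suppose that the scales of those meeting
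any interval of length $1/Q$ have sum at most $\mu$. Then, up to a negligible error,
\begin{equation}\label{orth}
\mathcal N\Bigl(\sum_{\phi\in\mathcal P}J_{\phi}\Bigr)\ll
\mu\sum_{\phi\in\mathcal P}\lambda_{\phi}^{-1}(J_{\phi}^*)^2.
\end{equation}
Indeed, multiply the sum by $F(U/Q)$, where $F$ is a Schwartz function with compactly
supported Fourier transform and $|F|\geq1$ on $[-1,1]$. Group the members according to
intervals of length $1/Q$. Then use Plancherel's theorem between the groups, and Cauchy's
inequality within each group. We may always take $\mu\ll1/Q$.

We now evaluate the central terms. For $t\asymp T$, the approximate functional equation
\cite[Theorem 5.3]{IK} gives, with a negligible error,
\begin{gather*}
R(t)=2\sum_{m,n\geq1}\frac{(m/n)^{it}}{\sqrt{mn}}\,\mathcal V_t(mn),\\
\mathcal V_t(x)=\frac{1}{2\pi i}\int_{(1)}
\frac{\Gamma(\frac14+\frac{z+it}{2})\Gamma(\frac14+\frac{z-it}{2})}
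{|\Gamma(\frac14+\frac{it}{2})|^2}\,\frac{e^{z^2}}{(\pi x)^z}\,\frac{dz}{z}.
\end{gather*}
By Stirling's formula, $t^j\partial_t^j\mathcal V_t(x)\ll(1+x/t)^{-N}$. So only the terms
with $mn\leq T^{1+\eta}$ matter, and the frequencies of each term are concentrated within
$T^{-1+\eta}$ of $\log(m/n)$. It follows that $R-\sum_{\phi}R_{\phi}$ is negligible.
By \eqref{spacing}, the central member at $a/c$ selects exactly the terms with $m/n=a/c$.
For this member,
$$
R_{\phi}(t)=q^{-1/2}(a/c)^{it}\Lambda_q(t),\qquad
\Lambda_q(t)=2\sum_{k\geq1}k^{-1}\mathcal V_t(qk^2),
$$
up to a negligible error. Both $\Lambda_q$ and $t\Lambda_q'$ are $O(\log T)$. Moving the
contour to $\Re z=-1$ gives $\Lambda_q(t)=\log(t/2\pi q)+2\gamma+O(q/T)$.

By \eqref{twisted}, a central member has $J_{\phi}^*\ll T^{\eta}(T^{3/4}/q+T^{1/4})$.
Put $Q_0=T^{1/8}$. By \eqref{orth} with $\mu\ll T^{-4/5}$, the central members with
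$q>Q_0$ contribute $O(T^{11/8+\eta})$ to $\mathcal N$. For the others we sum over all $w$
and apply \eqref{twisted} with partial summation. The result is
\begin{equation}\label{M0}
\frac{1}{\sqrt2}\int_T^{2T}\Bigl(\frac{t}{2\pi}\Bigr)^{-1/4}
\Bigl\{\Bigl(\log\frac{t}{2\pi}+2\gamma\Bigr)D_0(0,U)
+\frac{\partial D_0}{\partial s}(0,U)\Bigr\}dt+O(T^{3/4-\kappa+\eta}),
\end{equation}
where $D_0(s,U)=\sum_{q\leq Q_0}\omega(a,c)q^{-1-s}(a/c)^{iU}$.

The complete series equals $D(s,U)$ for $\Re s>0$. To see this, put $x=2^{-1-s+iU}$ and
$y=2^{-1-s-iU}$. The odd primes give the Euler factors of the quotient of zeta-functions
in \eqref{D-def}, while the prime $2$ gives $e^{\pi i/8}x/(1-x)+e^{-\pi i/8}y/(1-y)$.

Let $|s|=1/\log T$, and let $D_1$ be the complete series with the weight $e^{-q/Q_0}$
inserted. By \eqref{spacing} and the mean value theorem for exponential sums
\cite[Chapter 7]{Mo}, $\mathcal N(D_1-D_0)\ll Q_0^{-1}T^{\eta}$. On the other hand,
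$$
D_1=\frac{1}{2\pi i}\int_{(1)}D(s+z,U)\Gamma(z)Q_0^z\,dz.
$$
Move the contour to $\Re z=-1/4$. The pole $z=0$ gives $D(s,U)$, and the poles
$z=-s\pm iU$ give $O(e^{-|U|}\log T)$. By the fourth moment of $\zeta$, the new integral
has $\mathcal N\ll Q_0^{-1/2}T^{\eta}$. Thus $\mathcal N(D-D_0)\ll T^{-1/16+\eta}$.
By Cauchy's formula in $s$ we may replace $D_0$ by $D$ in \eqref{M0}, and the main term
becomes $M(2T,U)-M(T,U)$.

To prove Proposition \ref{prop} it remains to estimate the low and high members.

\section{\bf{Two modular transformations}}\label{sec-5}

Put $p(t)=\pi^{-1/4}e^{-\pi i/8}e^{\pi t/4}|\Gamma(\frac14+\frac{it}{2})|$. This function
is bounded on $\mathbb R$, and $(1/p)^{(j)}(t)\ll t^{1/4-j}$ for $t\geq1$.

\begin{lem}\label{lem-exp}
Let $t\asymp T$, and let $\phi$ be a low or high member supported in $u>0$, or the
corresponding $\phi^*$. Up to negligible errors,
\begin{align}
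(pZ)_{\phi}(t)&=\sum_{m\in\mathbb Z}\int\phi(u)e^{u/2+itu}e(-\tfrac12m^2e^{2u})du,
\label{Z-inf}\\
R_{\phi}(t)&=\sum_{n\neq0}d(|n|)\int\phi(u)e^{u/2+itu}e(-ne^u)du.\label{R-inf}
\end{align}
In the low case, put $v=u-\log(a/c)$, let $\pm$ be the sign of $v$, and let
$a\bar a\equiv1\pmod c$. Then, up to negligible errors,
\begin{align}
(pZ)_{\phi}(t)&=\frac{e(\mp\frac18)}{\sqrt q}\sum_{\ell\in\mathbb Z}g(\ell)
\int\frac{\phi(u)e^{itu}}{|2\sinh v|^{1/2}}\,
e\Bigl(\frac{\ell^2}{8q^2(e^{2v}-1)}\Bigr)du,\label{Z-cusp}\\
R_{\phi}(t)&=\frac{1}{\sqrt q}\sum_{n\neq0}d(|n|)e\Bigl(\frac{n\bar a}{c}\Bigr)
\int\frac{\phi(u)e^{itu}}{|2\sinh(v/2)|}\,e\Bigl(\frac{n}{q(e^v-1)}\Bigr)du.
\label{R-cusp}
\end{align}
\end{lem}

\begin{proof}
For $\psi\in C_c^{\infty}(0,\infty)$ put $\widetilde\psi(s)=\int\psi(y)y^{s-1}dy$, and for
rational $r$ put
$$
\mathcal E(s,r)=(2\pi)^{-s}\Gamma(s)\sum_{\pm}e^{\pm\pi is/2}
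\sum_{n\geq1}d(n)e(\pm nr)n^{-s}.
$$
Mellin's formula for the exponential function gives
\begin{align*}
\sum_{m\neq0}\int\psi(y)e(-\tfrac12m^2y^2)\frac{dy}{y}
&=\frac{1}{2\pi i}\int_{(2)}\pi^{-s/2}\Gamma(\tfrac s2)e^{-\pi is/4}\zeta(s)
\widetilde\psi(-s)ds,\\
\sum_{n\neq0}d(|n|)\int\psi(y)e(nr+ny)\frac{dy}{y}
&=\frac{1}{2\pi i}\int_{(2)}\mathcal E(s,r)\widetilde\psi(-s)ds.
\end{align*}
Take $\psi(e^u)=\phi(u)e^{u/2+itu}$ and $r=0$, and move to $\Re s=1/2$. Since
$\mathcal E(s,0)=\zeta(s)\zeta(1-s)$, we obtain \eqref{Z-inf} and \eqref{R-inf}.
The residues and the term $m=0$ are negligible, because $t\lambda\gg T^{1/5}$.

Estermann's functional equation \cite[Lemma 1.1]{Ju1} can be written as
$$
\mathcal E(s,a/c)=c^{1-2s}\mathcal E(1-s,\bar a/c),
$$
with poles of order at most two at $s=0,1$ only. Regard the test function in
\eqref{R-inf} as a function of $|y-a/c|$, where $y=e^u$. Apply the second Mellin formula
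with $r=\pm a/c$, move to $\Re s=-1$, and use the functional equation. The residues are
negligible as before. The effect is to replace $E(y)=\sum_{n\neq0}d(|n|)e(ny)$ by
$$
\frac{1}{c|y-a/c|}\,E\Bigl(\frac{\bar a}{c}+\frac{1}{c^2(y-a/c)}\Bigr),
$$
which gives \eqref{R-cusp}.

Finally, write $y^2=a^2/c^2+\xi$ in \eqref{Z-inf}. Poisson summation modulo $2c^2$ and
Fresnel's integral replace $\sum_me(-\frac12m^2y^2)$ by
$e(\mp\frac18)c^{-1}|\xi|^{-1/2}\sum_{\ell}g(\ell)e(\ell^2/8c^4\xi)$.
This gives \eqref{Z-cusp}.
\end{proof}

\begin{lem}\label{lem-count}
A high member satisfies $J_{\phi}^*\ll T^{5/12+\eta}$. A low member satisfies
\begin{equation}\label{J-low}
J_{\phi}^*\ll T^{3/4+\eta}\lambda\delta^{-1/2}
\Bigl(1+\frac{T^{\kappa}}{q}\Bigr)\Bigl(1+\frac{T\delta}{Q^2}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $w_U(t)=w(t)/p(t+U)$. As in Section \ref{sec-4}, up to a negligible error,
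$$
J_{\phi}(U)=\int(pZ)_{\phi^*}(t+U)\overline{R_{\phi}(t)}w_U(t)dt.
$$
The function $\widehat w_U(s)=\int w_U(t)e^{its}dt$ has $L^1$-norm $O(T^{1/4})$, and is
negligible for $|s|>T^{\eta}Y/T$. All truncations below use the following consequence of
integration by parts. If the amplitude has scale $\lambda$, and the phase $F$ satisfies
$F^{(j+1)}\ll|F'|\lambda^{-j}$, then we save an arbitrary power of $\lambda\min|F'|$.

Let $\phi$ be low, and put $L=Xq\delta$ and $\Delta=1/Y+\lambda/\delta$. The phase in
\eqref{Z-cusp}, taken at $t+U$, has derivative $t+U-\pi\ell^2/(8q^2\sinh^2v)$.
So we may restrict $|\ell|$ to an interval $\mathcal L$ of length $\asymp L\Delta$
consisting of numbers $\asymp L$. In \eqref{R-cusp} we may restrict $n$ to
$1\leq n\leq T^2$. Denote the two variables of integration by $u+s$ and $u$, and integrate
over $t$. This produces the factor $\widehat w_U(s)$, an amplitude of size
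$q^{-1}\delta^{-3/2}$ and scale $\lambda$, and the oscillating factor
$e^{iU(u+s)}e(\Phi(v))$, where
$$
\Phi(v)=\frac{\ell^2}{8q^2(e^{2v+2s}-1)}-\frac{n}{q(e^v-1)}.
$$
We have
$$
\Phi'(v)=\frac{n-n_0}{4q\sinh^2(v/2)},\qquad
n_0=\frac{\ell^2}{16q}\Bigl(\frac{2\sinh(v/2)}{\sinh(v+s)}\Bigr)^2.
$$
For $s=0$ the last bracket is $1/\cosh(v/2)$. Hence, for $j\geq0$,
\begin{equation}\label{n0}
\frac{\partial^j}{\partial v^j}\Bigl(n_0-\frac{\ell^2}{16q}\Bigr)
\ll(qT\delta^4+qT\delta|s|)\delta^{-j}.
\end{equation}
Since $U\ll T^{\eta}/\lambda$, the integral over $v$ is negligible unless $n$ lies within
$T^{\eta}K$ of the value of $n_0$ at the middle of the support, where
$$
K=1+q\delta^2/\lambda+q\delta Y+qT\delta^3\lambda.
$$
Therefore, up to a negligible error,
\begin{equation}\label{J-sum}
J_{\phi}(U)\ll\frac{T^{1/4}\lambda}{q\delta^{3/2}}\,\sup_{v,s}
\Bigl|\sum_{\ell\in\mathcal L}\sum_ng(\ell)d(n)\,
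e\Bigl(\Phi(v)-\frac{n\bar a}{c}\Bigr)\Bigr|.
\end{equation}
Here the sum over $n$ may be cut off by any bounded weight which equals $1$ on the range
just described.

If $\lambda\asymp(QY)^{-1}$, then $L\Delta\geq Xq\lambda\gg qT^{-\kappa}$.
If $\lambda\asymp\delta$, then $\mathcal L$ contains no integer unless $L\Delta\gg1$.
So in either case $\mathcal L$ contains $O(L\Delta(1+T^{\kappa}/q))$ integers.
It remains to check that
$$
\Delta K\ll1+T\delta/Q^2.
$$
If $\lambda\asymp\delta\ll(QY)^{-1}$, then $K\ll1$. Otherwise
$\Delta\asymp(Y\min(1,\delta Q))^{-1}\ll1$. By \eqref{low}, both $q\delta^2Q$ and
$q\delta$ are $O(\min(1,\delta Q))$, and $qT\delta^3\lambda\ll T\delta/Q^2$.
This proves the claim, and \eqref{J-low} follows on estimating \eqref{J-sum} trivially.

For a high member we use \eqref{Z-inf} and \eqref{R-inf} in the same way. Only
$|m|\asymp Xe^{-u}$ matters, so we may assume that $Xe^{-u}\gg1$. The phase is now
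$ne^u-\frac12m^2e^{2u+2s}$. For each $m$ it restricts $n$ to
$O(T^{\eta}(1+e^{-u}(1/\lambda+T\lambda)))=O(T^{\kappa+\eta}Xe^{-u})$ values. Hence
$$
J_{\phi}^*\ll T^{1/4}\lambda e^u\cdot T^{\kappa+\eta}(Xe^{-u})^2
=T^{1/4+\eta}Xe^{-u}\ll T^{5/12+\eta}.\qedhere
$$
\end{proof}

\section{\bf{An exponential sum near a cone}}\label{sec-6}

When $q$ and $1/\delta$ are both close to $Q$, the bound \eqref{J-low} just fails to be
sufficient. We now find cancellation in \eqref{J-sum} in this case.
Write $F\lesssim G$ if $F\ll T^{C\kappa}G$ with an absolute constant $C$, and
$F\approx G$ if $F\lesssim G\lesssim F$. Since $c_0$ is small, each factor $T^{C\kappa}$
below is less than $\rho^{-1/100}$.

We use Weyl's inequality \cite[Chapter 3]{Mo} in the following form, obtained by combining
it with Dirichlet's theorem. If $1\leq G\leq P$ and $\|r\vartheta\|>G/P^2$ for all
$1\leq r\leq G$, then
\begin{equation}\label{weyl}
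\sum_ke(\vartheta k^2+\vartheta'k)\ll PG^{-1/2}\log2P
\end{equation}
for every real $\vartheta'$ and every interval of summation of length at most $P$.

Consider the fractions $a/c\in\mathcal F$ with $a\geq c$ and $q\geq QT^{-\kappa}$.
Put $B=\rho^{-26}$. Call such a fraction \emph{generic} if $\|r\nu/c^2\|>B/Q$ for all
$1\leq r\leq B$.

At most $O(B^5Q^{1/2})=O(QT^{-\kappa})$ of these fractions are not generic. Indeed,
$c^2\gg qT^{-1/3}\geq T^{\varepsilon-\kappa}$, so $c^2>B$. If $a/c$ is not generic, then
$r\nu\equiv j\pmod{c^2}$ with $r\leq B$ and $1\leq|j|\leq Bc^2/Q\leq2B$.
Thus $a/c=q/c^2\leq2B$, and $ja^2-r=j'c^2$ with $j'\ll B^3$. The numbers $r,j,j',c$
determine $a$, which gives the stated bound.

Suppose that $a/c$ is generic. Then \eqref{weyl}, with $G=\rho^{-21}$, shows that
\begin{equation}\label{minor}
\sum_ke(\vartheta k^2+\vartheta'k)\ll\rho^{10}P\qquad(Q^{3/4}\leq P\leq T)
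\end{equation}
whenever $\vartheta=j\nu/c^2+O(\rho^{-3}/Q)$ or $\vartheta=j/q$, with
$1\leq|j|\leq\rho^{-3}$.

\begin{lem}\label{lem-cone}
Let $a/c$ be generic and $1\leq Y\leq Y_0$. Let $\mathcal L=[L,L+L']$, where
$L\approx X$, $L'\approx X/Y$ and $L'\leq L/10$. Let $H\approx QY$, and fix
$W\in C_c^{\infty}(-2,2)$. Then, for real $\alpha,\beta$ with $|\beta|\lesssim1/Q$,
$$
\sum_{\ell\in\mathcal L}\sum_{n\geq1}g(\ell)d(n)W\Bigl(\frac{16qn-\ell^2}{H}\Bigr)
e(\beta\ell^2-\alpha n)\lesssim\rho^{1/4}X.
$$
\end{lem}

\begin{proof}
We may assume that $0\leq\alpha<1$. Note that $Q\lesssim L'$, $QY\lesssim X$ and
$n\approx T/Q$. Write $n=n_1n_2$. By symmetry it suffices to treat the ranges
$n_1\geq n_2$ and $n_1>n_2$, for which the argument is the same.

First let $n_2\leq Y\rho^{-2}$. Then $n_1>n_2$ automatically. By Poisson summation, the
sum over $n_1$ equals
$$
\frac{H}{16qn_2}\sum_{j\in\mathbb Z}\widehat W(Hz_j)e(-z_j\ell^2),\qquad
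z_j=\frac{\alpha n_2+j}{16qn_2},
$$
where $\widehat W(z)=\int W(x)e(-xz)dx$. The absolute values of the coefficients have sum
$\lesssim1+Y/n_2$, and only $|z_j|\lesssim1/Q$ matters. Split $\ell$ into classes modulo
$4$. By \eqref{g-prop}, each sum over $\ell$ is a Weyl sum with leading coefficient
$2\nu/c^2+16(\beta-z_j)$. By \eqref{minor}, this range contributes
$\lesssim Y\rho^{-2}\cdot\rho^{10}L'\lesssim\rho^8X$.

Now let $n_2>Y\rho^{-2}$ and $N\leq n_1<2N$, so that
\begin{equation}\label{N-range}
XQ^{-1/2}\lesssim N\lesssim\rho^2T/(QY).
\end{equation}
Put $\Xi=L/N$. Divide the points $(n_1,\ell,n_2)$ into convex cells by the condition
$\xi\leq\ell/n_1<\xi+Q^{1/2}/N$, where $\xi\asymp\Xi$ runs over the multiples of
$Q^{1/2}/N$. For $(x_1,x,x_2)\in\mathbb R^3$ put
$$
y=x-\xi x_1,\qquad z=16qx_2-2\xi x+\xi^2x_1.
$$
Then
\begin{equation}\label{form}
16qx_1x_2-x^2=x_1z-y^2.
\end{equation}
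Hence the points of the cell at which $W\neq0$ lie in a translate of the box
$$
\mathcal B_{\xi}:\qquad|x|\leq L',\quad|y|\leq2Q^{1/2},\quad|z|\leq(2H+4Q)/N,
$$
centred at $x=L$, $y=z=0$. The volume of this box is $\approx Q^{1/2}$.

Call a nonzero integer vector $(k_1,4k,k_2)\in\rho\mathcal B_{\xi}$ a \emph{step} of the
cell. By Minkowski's theorem every cell has a step. By \eqref{g-prop}, the phase of the
summand along a progression with this step is a quadratic polynomial with leading
coefficient
$$
\vartheta=(2\nu/c^2+16\beta)k^2-\alpha k_1k_2.
$$
Call the step \emph{good} if $\|r\vartheta\|>2\rho^{3/2}$ for all
$1\leq r\leq\rho^{-1/2}$, and \emph{bad} otherwise.

Suppose that a cell has a good step. Average the sum over the cell over translations by
the first $[1/\rho]$ multiples of this step. Along each progression the cell cuts out an
interval, and the factor $W$ has bounded variation. By \eqref{weyl}, the sum over the cell
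is $\lesssim\rho^{1/4}$ times the number of integer points in the doubled box.
Such a point has $x=L+O(L')$, $x_1\asymp N$ and $|16qx_1x_2-x^2|\lesssim QY$, and it
belongs to $O(1)$ doubled boxes. By the divisor bound, the cells with a good step
contribute $\lesssim\rho^{1/4}L'Y\lesssim\rho^{1/4}X$.

Cover any other cell by $O(\rho^{-3})$ translates of $\frac12\rho\mathcal B_{\xi}$, and
separate the classes of $\ell$ modulo $4$. Taking differences, we see that its number of
contributing points is $O(\rho^{-3})$ times its number of steps, all of which are bad.
So it suffices to prove that
\begin{equation}\label{bad}
\#\{(\xi,\mathbf k):\mathbf k\text{ is a bad step of the cell }\xi\}\lesssim\rho^4X.
\end{equation}
Every step has $|k_1|\lesssim\rho N/Y$. Therefore \eqref{form} gives
\begin{equation}\label{near}
|qk_1k_2-k^2|\lesssim\rho^2Q.
\end{equation}

Suppose first that $k_1k_2\neq0$. By \eqref{near}, $k$ determines $k_1k_2$, so there are
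$\lesssim1$ vectors for each $k$. Also $k^2\gg q$, and so the condition on $y$ gives
$|k_1|\asymp|k|/\Xi$. As functions of $\xi$, $y$ is linear and $z$ is quadratic, with
leading coefficients $-k_1$ and $k_1$. Consequently the number of cells for which a given
vector is a step is
$$
\lesssim\min\bigl(\rho X/|k|,\ 1+(\rho XY/|k|)^{1/2}\bigr).
$$
By the second bound, the range $|k|\leq\rho^8L'$ contributes $\lesssim\rho^4X$.

Next let $P\leq|k|<2P$ with $P\geq\rho^8L'$. By \eqref{near}, we have
$|\vartheta-\vartheta_0k^2|\lesssim\rho^2$, where
$\vartheta_0=2\nu/c^2+16\beta-\alpha/q$. A bad step therefore satisfies
$$
\|k^2/q\|\lesssim\rho^2,\qquad\|r\vartheta_0k^2\|\lesssim\rho^{3/2}
$$
for some $r\leq\rho^{-1/2}$. Majorize these two conditions by Fej\'er kernels of degrees
at most $\rho^{-2}$ and $\rho^{-3/2}$. Every nonzero frequency is covered by
\eqref{minor}. Summing over $r$, we find that there are $\lesssim\rho^3P$ such values of
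$k$. By the first bound they contribute $\lesssim\rho^4X$.

Finally suppose that $k_1k_2=0$. If $k_1=0$, the conditions on $y$ and $z$, together with
\eqref{N-range}, give $q|k_2|\lesssim\rho Q$. So $k_2=0$ in any case. Then
$$
|k|\lesssim\rho Q^{1/2},\qquad|\xi k_1-8k|\lesssim\rho QY/X\lesssim\rho.
$$
By \eqref{N-range} we have $\rho^{-2}QY/X\lesssim\Xi$, so $k=0$ would force $k_1=0$.
Thus $k\neq0$ and $|k|\asymp\Xi|k_1|$. For each $k_1$ there are $O(\Xi|k_1|)$ values of
$k$, and each vector is a step of $\lesssim1+\rho NQ^{1/2}Y/(X|k_1|)$ cells. Summing over
$|k_1|\lesssim\rho Q^{1/2}/\Xi$, we obtain $\lesssim\rho^2QNY/X\lesssim\rho^4X$.
This proves \eqref{bad}.
\end{proof}

\section{\bf{End of the proof of Theorem \ref{thm-1}}}\label{sec-7}

We first finish the proof of Proposition \ref{prop}. There are $O(\lambda^{-1}\log T)$
high members. By \eqref{orth} and Lemma \ref{lem-count}, they contribute to $\mathcal N$
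$$
\ll Q^{-1}\lambda^{-2}T^{5/6+\eta}\ll T^{3/2-\varepsilon+2\kappa+\eta}.
$$
The low members attached to any one fraction satisfy $\sum\lambda/\delta\ll\log T$.
We divide the low members into three families.

The first family consists of those whose fraction has $q<QT^{-\kappa}$ or is not generic.
There are $O(QT^{-\kappa+\eta})$ such fractions. By \eqref{orth}, \eqref{low} and
\eqref{J-low}, this family contributes
$$
\ll\frac{T^{3/2+\eta}}{Q}\sum_{a/c}\Bigl(1+\frac{T^{2\kappa}}{q^2}\Bigr)
\Bigl(1+\frac{T^2}{qQ^5}\Bigr)
\ll T^{3/2+\eta}\Bigl(T^{-\kappa}+\frac{T^{2+2\kappa}}{Q^6}\Bigr)
\ll T^{3/2-\kappa+\eta}.
$$

The second family consists of the remaining members with $\delta<T^{-\kappa}/Q$.
By \eqref{spacing} we may take $\mu\ll T^{-\kappa}/Q$ in \eqref{orth}. The last two
factors of \eqref{J-low} are bounded, so the contribution is again
$O(T^{3/2-\kappa+\eta})$.

In the third family $a/c$ is generic, $q\approx Q$, $\delta\approx1/Q$ and
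$\lambda\approx(QY)^{-1}$. Hence $\Delta\approx1/Y$ and $K\lesssim Y$. By \eqref{n0}, the
relevant terms of \eqref{J-sum} satisfy $|16qn-\ell^2|\lesssim QY$. We may therefore use
the cut-off $W((16qn-\ell^2)/H)$, with $H\approx QY$ and $W=1$ on $[-1,1]$. After
splitting $\mathcal L$ into $O(1)$ intervals, Lemma \ref{lem-cone} gives
$J_{\phi}^*\lesssim\rho^{1/4}T^{3/4}\lambda\delta^{-1/2}$. By \eqref{orth}, this family
contributes $\lesssim\rho^{1/2}T^{3/2}$, which is $O(T^{3/2-\kappa})$ when $c_0$ is small.
Proposition \ref{prop} follows.

To deduce Theorem \ref{thm-1}, divide $[0,T]$ into dyadic intervals $[T_1,2T_1]$.
If $T_1\geq V^2$, apply Proposition \ref{prop} with $T_1$ in place of $T$ and $Q=V$.
If $T^{2/3}\leq T_1<V^2$, cover $[-V,V]$ by intervals of length $T_1^{1/2}$.
By Lemma \ref{lem-short}, the integral over $[T_1,2T_1]$ then has mean square
$O(T_1^{3/2+\eta})=O(V^{3+\eta})$. The range $t\ll T^{2/3}$ contributes
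$O(T^{2/3+\eta})$ to $I(T,U)$, by Cauchy's inequality and the second and fourth moments of
$\zeta$. The main term omitted in the last two ranges is $O(V^{3/2+\eta})$.
Since $V^3\leq T^{3/2-3\varepsilon}$, the theorem holds with $b=c_0/2$. \qed

\section{\bf{Complex shifts and the proof of Theorem \ref{thm-2}}}\label{sec-8}

When the shift has large imaginary part, the moment can be evaluated by absolute
convergence. We carry this information down to the real axis by harmonic measure.
The case $m=1$ of the following lemma is contained in \cite[Theorem 1]{CTZ}.

\begin{lem}\label{lem-m}
There are constants $\alpha_m,\beta_m\ll d(m)m^{-1}\log2m$, with $\alpha_1\neq0$, such
that for all $m\geq1$ and $T\leq T'\leq2T$,
$$
\int_T^{T'}Z(t)\zeta(\tfrac12+it)m^{it}dt
=m^{1/2}\Bigl[t^{3/4}(\alpha_m\log t+\beta_m)\Bigr]_T^{T'}+O(m^2T^{1/2+\eta}).
$$
\end{lem}

\begin{proof}
Let $h(k)$ be the mean value of $n\mapsto e(-n^2k^2/2m^2)$. By \eqref{incomplete}, $h$ has
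period $2m$ and $|h(k)|\leq(k,m)/m$. The hyperbola method gives
\begin{align*}
\sum_{n\leq x}d(n)e\Bigl(-\frac{n^2}{2m^2}\Bigr)
&=2\sum_{k\leq\sqrt x}h(k)\Bigl(\frac xk-k\Bigr)+O(m^2\sqrt x)\\
&=x(A_m\log x+B_m)+O(m^2\sqrt x),
\end{align*}
where $A_m$ is the mean value of $h$. In particular $A_1=1/2$. Since
$\sum_{k\leq2m}|h(k)|\ll d(m)$ and $\sum_{k\leq2m}|h(k)|/k\ll d(m)m^{-1}\log2m$, we have
$A_m\ll d(m)/m$ and $B_m\ll d(m)m^{-1}\log2m$. For $m\leq T$ the assertion now follows from
Lemma \ref{lem-saddle}, with $j=2$ and $r=1/m$, by partial summation. For $m>T$ it is
trivial.
\end{proof}

Fix $x_0\in\mathbb R$. Let $\mathcal R$ be the rectangle of points $z=x+iy$ with
$|x-x_0|\leq A/2$ and $0\leq y\leq3$. Let $T$ tend to infinity through the integers, and
put
$$
f_T(z)=T^{-3/4}\Bigl(\frac{T}{2\pi}\Bigr)^{iz/2}\int_T^{2T}Z(t)^2Z(t+z)dt.
$$
This function is holomorphic, and $O(T)$, on $\mathcal R$. For $11/4\leq y\leq3$, the
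functional equation and Stirling's formula give
$$
Z(t)^2Z(t+z)=Z(t)\zeta(\tfrac12+it)\Bigl(\frac{t}{2\pi}\Bigr)^{-iz/2}
\bigl(1+O(t^{-1})\bigr)\sum_{m\geq1}m^{-1/2+it+iz}.
$$
By Lemma \ref{lem-m} and partial summation,
\begin{equation}\label{top}
f_T(z)=P_T(z)+O(T^{-1/5})\qquad(11/4\leq y\leq3),
\end{equation}
where
$$
P_T(z)=\sum_{m\leq T}m^{iz}\int_1^2\tau^{-iz/2}\,
d\bigl\{\tau^{3/4}(\alpha_m\log T\tau+\beta_m)\bigr\}.
$$
We have $P_T\ll\log^4T$ on all of $\mathcal R$. Locally uniformly in $y>0$, we also have
$P_T(z)=C(z)\log T+O(1)$, where
$$
C(z)=\frac34\int_1^2\tau^{-1/4-iz/2}d\tau\sum_{m\geq1}\alpha_mm^{iz}.
$$
The function $C$ is holomorphic for $y>0$. It is not identically zero, because
$\alpha_1\neq0$.

Suppose that the theorem fails for the interval $|U-x_0|\leq A/2$. Then
\begin{equation}\label{assume}
\limsup_{T\to\infty}\frac{\log|f_T(U)|}{\log T}<0
\end{equation}
for almost every $U$ on the bottom side of $\mathcal R$. Put $G_T=f_T(f_T-P_T)$.
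The subharmonic functions $\log|G_T|/\log T$ are uniformly bounded above. Their upper
limit is at most $-1/5$ on the top side, at most $2$ on the vertical sides, and at most
$0$ almost everywhere on the bottom side.

Seen from a point with $|x-x_0|\leq1$, the vertical sides have harmonic measure
$O(ye^{-A/2})$, and the top side has harmonic measure $y/3+O(ye^{-A/2})$. Take for $A$ a
large absolute constant. Fatou's lemma and Harnack's inequality then show that
\begin{equation}\label{G}
G_T\to0\quad\text{locally uniformly in}\quad|x-x_0|\leq1,\ 0<y<3.
\end{equation}

In the same way, $\limsup\log|f_T(z)|/\log T$ is at most the harmonic extension of its
boundary values, which we truncate below at $-1$. By \eqref{assume} and Fatou's theorem on
boundary limits, this extension has a negative vertical limit at almost every point $x$ of
the bottom side. Choose such an $x$, with $|x-x_0|\leq1$, for which $C(x+iy)\neq0$ for all
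$y>0$. Then $f_T(x+iy_1)\to0$ for some small $y_1>0$.

On the segment from $x+iy_1$ to $x+11i/4$ we have $|P_T|\gg\log T$. So, by \eqref{G},
when $T$ is large exactly one of the inequalities $|f_T|<1$ and $|f_T-P_T|<1$ holds at
each point of the segment. The first holds at the lower end, and by \eqref{top} the second
holds at the upper end. This contradicts the connectedness of the segment, and proves
Theorem \ref{thm-2}. \qed

\section{\bf{Proof of Corollary \ref{cor}}}\label{sec-9}

By Theorem \ref{thm-1} and Chebyshev's inequality, outside a set of measure
$O(VT^{-b\varepsilon/3})$ we have $|U|\geq1$ and
$|I(T,U)-M(T,U)|\leq T^{3/4-b\varepsilon/3}$.
For $1\leq|U|\leq T$, the functions $\zeta$, $1/\zeta$ and $\zeta'/\zeta$ are
$O(\log T/\log\log T)$ at $1+iU$ \cite[Theorems 5.16 and 5.17]{Ti}. Hence \eqref{D-def}
gives
\begin{gather*}
D(0,U)=\frac{8}{\pi^2}|\zeta(1+iU)|^2
\Bigl\{\cos\Bigl(U\log2+\frac{\pi}{8}\Bigr)-\frac12\cos\frac{\pi}{8}\Bigr\},\\
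\frac{\partial D}{\partial s}(0,U)\ll|\zeta(1+iU)|^2\frac{\log T}{\log\log T}.
\end{gather*}
Substituting these into \eqref{M-def}, we obtain the asymptotic formula. The expression in
braces is at least $(\log\log T)^{-1/2}$ in absolute value outside a set of measure
$o(V)$, and this gives the last assertion. \qed

\end{document}
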